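# Universal Sampling Rate Distortion for Causal Samplers and Arbitrary Source Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** At each instant, $k$ out of $m$ correlated discrete memoryless sources are sampled, and the samples are compressed without knowledge of the joint distribution of the sources. Boda and Narayan characterized the resulting universal sampling rate distortion function under three restrictions: the sampler is memoryless, the distribution lies in a finite family, and the decoder is told the sampling sets. We remove all three. Our main result is a single-letter characterization for general causal samplers. It holds for an arbitrary family of distributions or an arbitrary prior, with an informed or an uninformed decoder. One sequence of codes is optimal uniformly over all source distributions, and an exponential strong converse holds. Fixed-set, independent and memoryless sampling are characterized in the same generality, which answers two questions left open by Boda and Narayan. Examples show that memory in the sampler can lower both the rate and the least attainable distortion.

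## I. Introduction

Suppose that $m$ memoryless sources have an unknown joint probability mass function (pmf). At each instant a sampler selects $k$ of them, possibly on the basis of the present and past source symbols. An encoder compresses the samples, and a decoder reconstructs a designated subset of the sources. What is the least rate at which a given distortion can be guaranteed? How does it depend on what the sampler remembers, what the decoder is told, and what is known about the pmf?

Boda and Narayan introduced this problem for a known pmf in [2], building on remote source coding [4], and for an unknown pmf in [1]. Both papers define general causal samplers and then solve special cases. The most general result of [1], its Theorem 3, treats a memoryless sampler, a finite family of pmfs of full support, and a decoder informed of the sampling sets. Infinite families and the uninformed decoder are listed as open in [1, Section V]. For an uninformed decoder and a known pmf, [2, Theorem 6] gives an upper bound whose convexity, and hence tightness, is left undecided. By [2, Proposition 7], a sampler that remembers only its past *sampling sets* gains nothing when the decoder is informed. Boda [3] later treated fixed-set sampling for compact convex families of Gaussian sources.

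Universal lossy coding of a fully observed source is classical [5]–[7]. Dembo and Weissman [8] studied noisy sources that the encoder cannot tell apart, a difficulty that also arises in fixed-set sampling.

A sampler with memory can communicate through its choice of sets. This relates our problem to channels with causal state information [9], [10]. For a known pmf, two extreme points of our tradeoff are covered by that literature. With unlimited compression rate, it is an instance of the causal state communication problem of Choudhuri, Kim and Mitra [11, Theorem 3]. With zero rate and an informed decoder, it is one of the implicit communication problems tabulated by Cuff and Zhao [12]. Also close is the cascade of Permuter and Weissman [13], in which the first two nodes share side information. Their first link has a prescribed rate and their side information is given, whereas here the sampler creates both by one causal action.

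Our contributions are the following.

1. We characterize the universal sampling rate distortion function (USRDf) for general causal samplers, every family or prior, and both decoders (Theorem 3). To our knowledge, the full tradeoff is new even for a known pmf.
2. We extend the three characterizations of [1] to arbitrary families and priors and to both decoders (Theorems 1 and 2). We also show that the bound of [2, Theorem 6] is in general neither convex nor tight (Example 2).
3. For memoryless and causal samplers, we prove achievability uniformly over all pmfs, together with an exponential strong converse (Theorem 4).

Section II sets up the model, and Section III contains the results and examples. Section IV proves achievability, from the simplest sampler to the most general, and then the converses.

## II. Preliminaries

Let $\mathcal M=\{1,\dots,m\}$. The random vector $X$ takes values in a product $\mathcal X$ of $m$ finite alphabets, and $X_A$ is its subvector indexed by $A\subseteq\mathcal M$. Let $\mathcal A_k$ be the collection of $k$-element subsets of $\mathcal M$. We take $1\le k<m$, so that $|\mathcal A_k|\ge2$. The source $X_1,X_2,\dots$ consists of i.i.d. copies of the whole vector $X$.

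The reproduction alphabet $\mathcal Y$ is finite. The distortion measure $d:\mathcal X\times\mathcal Y\to[0,d_{\max}]$ depends on $x$ only through $x_B$, for a fixed recovery set $B\subseteq \mathcal M$. It is extended to sequences by averaging. Mutual information is written $I(\cdot\wedge\cdot)$, logarithms are binary, $h$ is the binary entropy function, and $a^+=\max\{a,0\}$. A minimum or infimum over the empty set is $+\infty$.

Let $\mathcal P$ be the set of all pmfs on $\mathcal X$. In the *Bayesian* setting the source pmf is a $\mathcal P$-valued random variable $\theta$ with a known, arbitrary Borel distribution. In the *nonBayesian* setting it is an unknown element of an arbitrary nonempty set $\Theta\subseteq\mathcal P$. Full support is not assumed.

**Definition 1.** A *$k$-random sampler* ($k$-RS) selects sets $S_t\in\mathcal A_k$ causally, according to
$$P_{S^n|X^n}=\prod_{t=1}^nP_{S_t|X^tS^{t-1}},$$
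where the factors do not depend on the source pmf. It is *memoryless* ($k$-MRS) if the $t$-th factor has the form $P_{S_t|X_t}$, *independent* ($k$-IRS) if it has the form $P_{S_t}$, and *fixed-set* ($k$-FS) if $S_t\equiv A$ for a given $A$. The factors may vary with $t$. The output at time $t$ is $Z_t=(S_t,(X_t)_{S_t})$, with values in a finite set $\mathcal Z$.

To treat both decoders at once, put
$$T_t=S_t\ \text{ for an informed decoder},\qquad T_t=\text{constant}\ \text{ for an uninformed decoder},$$
and let $\mathcal T$ be the alphabet of $T_t$. Thus $|\mathcal T|$ is $\binom mk$ or $1$.

**Definition 2.** An $n$-length *code* $C$ consists of a sampler, an encoder $f:\mathcal Z^n\to\{1,\dots,J\}$ and a decoder $\varphi:\mathcal T^n\times\{1,\dots,J\}\to\mathcal Y^n$. Its rate is $\frac1n\log J$, and its output is $Y^n=\varphi(T^n,f(Z^n))$. Its distortion under $P\in\mathcal P$ is
$$e_C(P)=\mathbb E_P\,d(X^n,Y^n).$$

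Note that $e_C$ is a polynomial in $P$.

**Definition 3.** A rate $R\ge0$ is *achievable* at level $\Delta\ge0$ if, for every $\epsilon>0$ and all large $n$, some $n$-length code of rate at most $R+\epsilon$ satisfies
$$\mathbb E\,e_C(\theta)\le\Delta+\epsilon\quad\text{(Bayesian)},\qquad\text{or}\qquad\sup_{P\in\Theta}e_C(P)\le\Delta+\epsilon\quad\text{(nonBayesian)}.$$
The USRDf is the infimum of the achievable rates. It is denoted by $R_A(\Delta)$, $R_\imath(\Delta)$, $R_m(\Delta)$ and $R_c(\Delta)$ for a $k$-FS, $k$-IRS, $k$-MRS and general $k$-RS, respectively.

## III. Main Results

Every theorem below holds for both decoders and all $\Delta\ge0$. An infinite value means that no rate is achievable.

A *rule* is a map $w:\mathcal X\to\mathcal A_k$, that is, a Shannon strategy [9]. Let $\mathcal W$ be the finite set of all rules. A pmf $P\in\mathcal P$, a pmf $\pi$ on $\mathcal W$ and a channel $V$ define random variables by
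$$P_{XWY}(x,w,y)=P(x)\,\pi(w)\,V(y|x,w),\qquad S=W(X),\qquad Z=(S,X_S),\tag{1}$$
with $T=S$ or $T$ constant according to the decoder. We write $\mathbb E_{P,\pi,V}\,d$, or simply $\mathbb E\,d$, for $\mathbb E\,d(X,Y)$. Since $Z$ is a function of $(X,W)$ and $T$ is a function of $Z$,
$$I(X\wedge Y|T,W)=I(Z\wedge Y|T,W)+I(X\wedge Y|Z,W).\tag{2}$$

Call $V$ a *sample channel* if it has the form $V(y|z,w)$, and define
$$\rho_m(\delta,\pi,P)=\min\{I(Z\wedge Y|T,W):\ V\text{ a sample channel},\ \mathbb E\,d\le\delta\}.\tag{3}$$
In the Bayesian formulas, $\delta(\cdot)$ ranges over the Borel functions $\mathcal P\to[0,\infty)$.

We begin with the samplers that do not look at the source. Put $\mathcal S=\{A\}$ for a $k$-FS and $\mathcal S=\mathcal A_k$ for a $k$-IRS. For these samplers $\pi$ is confined to the constant rules with values in $\mathcal S$. The information in (3) is then $I(X_S\wedge Y|S)$ for either decoder. It depends on $P$ only through the list of marginals
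$$\lambda(P)=(P_{X_{A'}},\ A'\in\mathcal S).$$
Following [1], an *atom* of a compact set $\mathcal K\subseteq\mathcal P$ is a nonempty set $\Lambda=\{P\in\mathcal K:\lambda(P)=\xi\}$. Define
$$\rho_0(\delta,\pi,\Lambda)=\min\Big\{I(X_S\wedge Y|S):\ V\text{ a sample channel},\ \max_{P\in\Lambda}\mathbb E_{P,\pi,V}\,d\le\delta\Big\}.\tag{4}$$

**Theorem 1.** *For a $k$-FS or a $k$-IRS, the Bayesian USRDf is*
$$\min_{\pi,\ \delta(\cdot):\ \mathbb E\delta(\bar\theta)\le\Delta}\ \operatorname{ess\,sup}\ \rho_m(\delta(\bar\theta),\pi,\bar\theta),\qquad\text{where }\bar\theta=\mathbb E[\theta\mid\lambda(\theta)].$$
*The nonBayesian USRDf is*
$$\min_\pi\ \sup_\Lambda\ \rho_0(\Delta,\pi,\Lambda),$$
*where $\Lambda$ ranges over the atoms of the closure of $\Theta$.*

**Example 1.** The closure cannot be omitted. Let $X=(X',X'')$ be a pair of bits, where $X'$ is sampled and $X''$ is to be recovered under Hamming distortion. Let $\Theta=\{P_j:j\ge3\}$. Under $P_j$, the bit $X'$ is Bernoulli$(\frac12-\frac1j)$, and $X''$ equals $X'$ for even $j$ and $1-X'$ for odd $j$.

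The marginals of $X'$ are distinct, so the formula without the closure would give rate $1$ at $\Delta=0$. But the two limit pmfs form an atom of the closure, and their error probabilities sum to $1$ under every sample channel. Hence $R_A(\Delta)=\infty$ for $\Delta<\frac12$. ∎

For the remaining samplers, $\pi$ ranges over all pmfs on $\mathcal W$.

**Theorem 2.** *For a $k$-MRS, the Bayesian USRDf is*
$$R_m(\Delta)=\min_{\pi,\ \delta(\cdot):\ \mathbb E\delta(\theta)\le\Delta}\ \operatorname{ess\,sup}\ \rho_m(\delta(\theta),\pi,\theta).$$
*The nonBayesian USRDf is*
$$R_m(\Delta)=\min_\pi\ \sup_{P\in\Theta}\ \rho_m(\Delta,\pi,P).$$

*Remark.* For a finite family and an informed decoder, this recovers [1, Theorem 3 and Proposition 4]. The time-sharing variable there has an alphabet that grows with $|\Theta|$. Here it is replaced by the rule $W$.

**Example 2.** For a known pmf and an uninformed decoder, [2, Theorem 6] states that
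$$R_m(\Delta)\le\bar R(\Delta):=\min\{I(Z\wedge Y):\ P_{S|X},\ P_{Y|Z},\ \mathbb E\,d\le\Delta\}.$$
We show that $\bar R$ can be nonconvex and the inequality strict.

Let $m=2$, $k=1$, $B=\mathcal M$, and let $X$ be uniform on an array with four rows and two columns. The two sources are the row index and the column index, so $|\mathcal Z|=6$. Let $\mathcal Y$ consist of the four rows and the two columns. If $x\in y$, put $d(x,y)=0$ when $y$ is a row and $d(x,y)=1$ when $y$ is a column. If $x\notin y$, put $d(x,y)=\Gamma$.

Reporting the row gives $\bar R(0)\le2$, and reporting the column gives $\bar R(1)\le1$. Giving these two constant rules equal weight in Theorem 2 yields $R_m(\frac12)\le\frac32$. We claim that $\bar R(\frac12)>\frac32$ for all large $\Gamma$.

Suppose not, and take a limit point of minimizers as $\Gamma\to\infty$. It is a Markov chain $X-Z-Y$ with $X\in Y$ almost surely, $q:=\Pr\{Y\text{ is a column}\}\le\frac12$, and
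$$\tfrac32\ge I(Z\wedge Y)\ge I(X\wedge Y)\ge3-(1-q)-2q\ge\tfrac32.$$
Thus $q=\frac12$, and given $Y=y$ the source is uniform on $y$. Consequently $P_{Y|X}(y|x)$ has a common value $c_y$ for all $x\in y$. Since $c_y+c_{y'}=1$ for every row $y$ and column $y'$, and $q=\frac12$, every $c_y$ equals $\frac12$. The eight pmfs $P_{Y|X=x}$ are therefore distinct.

Equality above also gives $I(Z\wedge Y|X)=0$. Hence $P_{Y|X=x}=P_{Y|Z=z}$ whenever $(x,z)$ has positive probability. This is impossible because $|\mathcal Z|=6$. ∎

We turn to general causal samplers. Now $V$ need not be a sample channel. We require only that
$$I(X\wedge Y|Z,W)\le I(W\wedge Z).\tag{5}$$
Define
$$\rho_c(\delta,P)=\min\Big\{\big[I(X\wedge Y|T,W)-I(W\wedge T)\big]^+:\ (\pi,V)\text{ satisfies (5)},\ \mathbb E\,d\le\delta\Big\}.\tag{6}$$
The quantity minimized is $[I(X\wedge Y|S,W)-I(W\wedge S)]^+$ for an informed decoder and $I(X\wedge Y|W)$ for an uninformed one. The following is our main result.

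**Theorem 3.** *For a general $k$-RS, the Bayesian USRDf is*
$$R_c(\Delta)=\min_{\delta(\cdot):\ \mathbb E\delta(\theta)\le\Delta}\ \operatorname{ess\,sup}\ \rho_c(\delta(\theta),\theta).$$
*The nonBayesian USRDf is*
$$R_c(\Delta)=\sup_{P\in\Theta}\ \rho_c(\Delta,P).$$

*Remarks.* (i) Memory helps in three ways. The sequence of rules carries $I(W\wedge Z)$ bits per instant to the encoder, and these can describe past symbols that were not sampled. It carries $I(W\wedge T)$ bits per instant directly to the decoder. Finally, $\pi$ can be adapted to the source pmf, whereas in Theorem 2 one $\pi$ must serve the whole family.

(ii) Since $X$ and $W$ are independent,
$$I(X\wedge Y|T,W)-I(W\wedge T)=I(X\wedge W,T,Y)-H(T).\tag{7}$$
In the same way, (5) is equivalent to $I(X\wedge W,Z,Y)\le H(Z)$. Thus (6) is a finite-dimensional convex program in $P_{WY|X}$.

Let $R_P(\delta)=\min\{I(X\wedge Y):\mathbb E\,d\le\delta\}$ be the ordinary rate distortion function of the fully observed source.

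**Corollary.** *For every $P$,*
$$\rho_c(\delta,P)\ge[R_P(\delta)-\log|\mathcal T|]^+.$$
*Equality holds if the average of $H(X|X_A)$ over $A\in\mathcal A_k$ is at most $\log\binom mk$. In particular, it holds for every $P$ if the sources are binary and $k\ge m/2$.*

*Proof.* The bound follows from (7). For equality, let $\pi$ be uniform on the constant rules and let $V(y|x)$ attain $R_P(\delta)$. Then $I(X\wedge Y|Z,W)\le H(X|Z)\le\log\binom mk=I(W\wedge Z)$, and (7) equals $R_P(\delta)-\log|\mathcal T|$. For the last assertion, use $\binom mk\ge(\frac m{m-k})^{m-k}\ge2^{m-k}$. ∎

**Example 3.** Memory lowers the rate. Take two binary sources, $k=1$, $d(x,y)=\mathbf 1(x\ne y)$ on $\mathcal X=\mathcal Y=\{0,1\}^2$, an informed decoder, and $\Theta=\mathcal P$. We show in Appendix B that for $0\le\Delta\le\frac12$,
$$R_m(\Delta)=1-h(\Delta),\qquad R_c(\Delta)=[1-h(\Delta)-\Delta\log3]^+.$$
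So $R_c(\Delta)<R_m(\Delta)$ whenever $0<\Delta<\frac12$. At $\Delta=0.19$, a memoryless sampler needs about $0.30$ bits per instant, while a causal sampler needs rate zero. ∎

**Example 4.** Memory also lowers the least attainable distortion, for either decoder. Take three independent Bernoulli$(\frac14)$ sources with known pmf, $k=1$, and $d(x,y)=\mathbf 1(x\neq y)$.

Under any one rule, $Z$ takes at most six values. A sample channel therefore errs with probability at least the sum of the two smallest source probabilities, which is $\frac1{16}$. Hence $R_m(\Delta)=\infty$ for $\Delta<\frac1{16}$.

Now define $P_{S|X}$ as follows. At $000$ and $111$, choose a uniform position. At any other $x$, choose a position holding a $1$ with probability $\frac{31}{36}$ and a position holding a $0$ otherwise, uniformly in each case. Then $\Pr\{X_S=1\}=\frac1{64}+\frac{36}{64}\cdot\frac{31}{36}=\frac12$, so by symmetry $Z$ is uniform on six values. Take $\pi(w)=\prod_xP_{S|X}(w(x)|x)$ and $Y=X$. Condition (5) holds because $H(X)=3h(\frac14)<\log6$. By (7) and the Corollary,
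$$R_c(0)=3h(\tfrac14)-\log|\mathcal T|.$$
Constant rules would not suffice here, since they give $H(Z)\le\log3+h(\frac14)<H(X)$. ∎

Theorems 2 and 3 follow from a stronger statement that involves neither a family nor a prior. Let $D_m(R,\pi,P)$, $D_0(R,\pi,\Lambda)$ and $D_c(R,P)$ be the least $\delta$ for which (3), (4) and (6), respectively, is at most $R$. For an $n$-length $k$-MRS, define the pmf
$$\pi_n(w)=\frac1n\sum_{t=1}^n\prod_{x\in\mathcal X}P_{S_t|X_t}(w(x)|x),\qquad w\in\mathcal W.$$

**Theorem 4.** *Fix $R\ge0$ and $\epsilon>0$.*

*(a) For all large $n$ there is an $n$-length $k$-RS code $C$ of rate at most $R+\epsilon$ with*
$$e_C(P)\le D_c(R,P)+\epsilon\qquad\text{for all }P\in\mathcal P.$$
*For each $\pi$, the same holds with a $k$-MRS code and $D_m(R,\pi,P)$ in place of $D_c(R,P)$.*

*(b) Consider $k$-RS codes whose lengths $n$ tend to infinity and whose rates satisfy $\limsup R_n\le R$. For every $P\in\mathcal P$,*
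$$\Pr\nolimits_P\{d(X^n,Y^n)\le D_c(R,P)-\epsilon\}\to0$$
*exponentially in $n$. If the samplers are memoryless and $\pi_n\to\pi$, the same holds with $D_m(R,\pi,P)$ in place of $D_c(R,P)$.*

We close this section by putting Theorems 1–3 in a common form. Define $F(R,\pi)$ by the following table. In the last row, $F$ does not depend on $\pi$.

| Sampler | Bayesian | NonBayesian |
|---|---|---|
| $k$-FS, $k$-IRS | $\mathbb E\,D_m(R,\pi,\bar\theta)$ | $\sup_\Lambda D_0(R,\pi,\Lambda)$ |
| $k$-MRS | $\mathbb E\,D_m(R,\pi,\theta)$ | $\sup_{P\in\Theta}D_m(R,\pi,P)$ |
| $k$-RS | $\mathbb E\,D_c(R,\theta)$ | $\sup_{P\in\Theta}D_c(R,P)$ |

**Lemma 5.** *The functions $D_m$, $D_c$, $D_0(\cdot,\cdot,\Lambda)$ and $F$ are well defined, take values in $[0,d_{\max}]$, and are jointly lower semicontinuous in their arguments. Each formula in Theorems 1–3 equals*
$$\min\{R\ge0:\ F(R,\pi)\le\Delta\text{ for some admissible }\pi\}.$$

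The proof is in Appendix A. It remains to prove Theorem 4, and to show that $R$ is achievable if and only if $F(R,\pi)\le\Delta$ for some admissible $\pi$.

## IV. Proofs

### A. Achievability proofs

We first construct codes for a single pmf or atom, without memory and then with memory. A training phase is then used to choose among finitely many such codes.

A sequence is *$\alpha$-typical* for a pmf $Q$ if the relative frequency of each letter $a$ is within $\alpha Q(a)$ of $Q(a)$. Applying a function letter by letter preserves typicality. An i.i.d. sequence is typical with probability tending to $1$.

We use the joint typicality lemma [16, Section 2.5] in the following form. Given finite-valued $(U_1,U_2,U_3)$, there is $\gamma=\gamma(\alpha)>0$, tending to $0$ with $\alpha$, with this property. If $\tilde U_3^n$ is drawn from $\prod_tP_{U_3|U_1}(\cdot|u_{1t})$, then the probability $p$ that $(u_1^n,u_2^n,\tilde U_3^n)$ is $\alpha$-typical satisfies
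$$p\le2^{-n(I(U_2\wedge U_3|U_1)-\gamma)}\quad\text{for all }(u_1^n,u_2^n),\tag{8}$$
$$p\ge2^{-n(I(U_2\wedge U_3|U_1)+\gamma)}\quad\text{for }\tfrac\alpha2\text{-typical }(u_1^n,u_2^n)\text{ and large }n.\tag{9}$$
In the situation of (9), suppose that at least $2^{n(I(U_2\wedge U_3|U_1)+2\gamma)}$ independent draws are made. The probability that none gives a typical triple is then at most $e^{-2^{n\gamma}}$.

**Lemma 6.** *Fix $\pi$ and $\epsilon>0$. There is a sequence $w_1,w_2,\dots$ in the support of $\pi$, periodic with some period $L$, with the following property. For every $P$ and every sample channel $V$, there is a code $C$ with sampler $S_t=w_t(X_t)$, length divisible by $L$ and rate at most $I(Z\wedge Y|T,W)+\epsilon$, such that*
$$e_C(P')<\mathbb E_{P',\pi,V}\,d+\epsilon$$
*for every $P'$ that gives $(W,Z)$ the same distribution as $P$ does.*

*Proof.* By uniform continuity, there is a rational pmf $\pi'$ with the same support as $\pi$ such that replacing $\pi$ by $\pi'$ changes $I(Z\wedge Y|T,W)$ and $\mathbb E\,d$ by less than $\epsilon/2$, for all $(P,V)$. Let $(w_t)$ be periodic, with type $\pi'$ over one period. From now on work under $(P,\pi',V)$, with $n$ a large multiple of $L$.

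For each $\mathbf t\in\mathcal T^n$, draw $\lceil2^{n(I(Z\wedge Y|T,W)+2\gamma)}\rceil$ words independently through the memoryless channel $P_{Y|WT}$ with input $(w^n,\mathbf t)$. The encoder searches the list belonging to $T^n$ for a word that is $\alpha$-typical jointly with $(w^n,Z^n)$. It sends the index of such a word, or $1$ if there is none.

By the law of large numbers and (9), some choice of lists makes this search succeed with probability at least $1-\alpha$. For that choice, the expected joint type $q$ of $(w^n,Z^n,Y^n)$ satisfies $\|q-P_{WZY}\|_1\le3\alpha$.

The distribution of $Z^n$, and hence $q$, is the same under $P'$ as under $P$. The pairs $(X_t,Z_t)$ are independent and $Y^n$ is a function of $Z^n$. Therefore
$$e_C(P')=\sum_{w,z,y}q(w,z,y)\,\mathbb E_{P'}[d(X,y)\mid W=w,Z=z]\le\mathbb E_{P',\pi',V}\,d+3\alpha d_{\max}.$$
Take $\alpha$ small and $n$ large. ∎

The next lemma is the central construction. It uses block Markov coding over rules, as in [11]. The encoder acts as a decode-and-forward relay [14], and source and channel codewords are tested jointly, as in [15]. The rules used in a block are determined by the reproduction index of the preceding block. Even an uninformed decoder therefore learns them at no extra cost in rate.

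**Lemma 7.** *For every $P$, $R\ge0$ and $\epsilon>0$, there is a $k$-RS code $C$ of rate at most $R+\epsilon$ with $e_C(P)<D_c(R,P)+\epsilon$.*

*Proof.* Let $(\pi,V)$ attain $D_c(R,P)$, and put $I_0=I(X\wedge Y|T,W)$. By (2), (5) and (6),
$$I_0\le I(Z\wedge Y|T,W)+I(W\wedge Z),\qquad I_0\le R+I(W\wedge T).\tag{10}$$
Fix $\alpha>0$ and an integer $b\ge1$. Below, typical means $\alpha$-typical, and $\gamma=\gamma(\alpha)$ is chosen to serve all uses of (8) and (9). Set
$$K=\lceil2^{n(I_0+2\gamma)}\rceil,\qquad J_0=\lceil2^{n(R+4\gamma)}\rceil,\qquad\ell=\lceil5\gamma n\rceil.$$
The code has $b+1$ blocks of length $n$, followed by $b\ell$ signalling instants. Bold letters denote sequences of length $n$.

*Codebooks.* For every block $j$ and every $i\in\{1,\dots,K\}$, draw the following, all independently:

- a sequence of rules $\mathbf w_j(i)$, i.i.d. according to $\pi$;
- for each $(\mathbf w,\mathbf t)\in\mathcal W^n\times\mathcal T^n$, a word $\mathbf y_j(i|\mathbf w,\mathbf t)$, through the memoryless channel $P_{Y|WT}$ with input $(\mathbf w,\mathbf t)$;
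- a uniform label $g_j(i)\in\{0,1\}^\ell$ and a uniform label $g'_j(i)\in\{1,\dots,J_0\}$.

*Sampler.* Put $i_0=1$. In block $j$ the sampler applies the rules $\mathbf W_j=\mathbf w_j(i_{j-1})$ to the source block $\mathbf X_j$, letter by letter. This produces $\mathbf Z_j$ and $\mathbf T_j$. At the end of block $j\le b$, it lets $i_j$ be the least $i$ for which
$$(\mathbf X_j,\ \mathbf W_j,\ \mathbf y_j(i|\mathbf W_j,\mathbf T_j))$$
is typical, or $1$ if there is none. During the signalling instants it spells out $g_1(i_1),\dots,g_b(i_b)$, using two distinct sampling sets as the two bits. This sampler is causal.

*Encoder.* Put $\hat i_0=1$. For $j=1,\dots,b$ in turn, set $\hat{\mathbf W}_j=\mathbf w_j(\hat i_{j-1})$ and let $\hat i_j$ be the unique $i$ such that

- (E1) $(\hat{\mathbf W}_j,\mathbf Z_j,\mathbf y_j(i|\hat{\mathbf W}_j,\mathbf T_j))$ is typical;
- (E2) $(\mathbf w_{j+1}(i),\mathbf Z_{j+1})$ is typical;
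- (E3) $g_j(i)$ equals the $j$-th signalled label.

The encoder sends $g'_1(\hat i_1),\dots,g'_b(\hat i_b)$.

*Decoder.* Put $\tilde i_0=1$. For $j\le b$, let $\tilde i_j$ be the unique $i$ such that $(\mathbf w_{j+1}(i),\mathbf T_{j+1})$ is typical and $g'_j(i)$ equals the $j$-th received label. The output in block $j\le b$ is $\mathbf y_j(\tilde i_j|\mathbf w_j(\tilde i_{j-1}),\mathbf T_j)$. At all other instants it is a fixed letter. Both encoder and decoder use the index $1$ when there is no unique candidate.

*Analysis.* Let $\mathcal F_j$ be the $\sigma$-field generated by the source and the $\mathbf w$- and $\mathbf y$-codebooks of blocks $1,\dots,j$. The index $i_{j-1}$ is $\mathcal F_{j-1}$-measurable. Hence $(\mathbf X_j,\mathbf W_j)$ is i.i.d. with pmf $P\times\pi$ and is independent of the $\mathbf y_j$-codebook.

By the law of large numbers and (9), the following event $G$ has probability tending to $1$ as $n\to\infty$: all $b+1$ pairs $(\mathbf X_j,\mathbf W_j)$ are typical, and all $b$ searches by the sampler succeed.

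Let $\mathcal L_j$ be the set of indices that satisfy (E1) with the true $\mathbf W_j$ in place of $\hat{\mathbf W}_j$. This set is $\mathcal F_j$-measurable, and (8) gives
$$\mathbb E|\mathcal L_j|\le K\,2^{-n(I(Z\wedge Y|T,W)-\gamma)}.$$
Condition on $\mathcal F_j$ and fix $i\ne i_j$. Then $\mathbf w_{j+1}(i)$, $g_j(i)$ and $g'_j(i)$ retain their original joint distribution, and they are independent of $(\mathbf Z_{j+1},g_j(i_j),g'_j(i_j))$.

By (8) and (10), the probability that some $i\in\mathcal L_j\setminus\{i_j\}$ satisfies (E2) and (E3) is therefore at most
$$K\,2^{-n(I(Z\wedge Y|T,W)-\gamma)}\,2^{-n(I(W\wedge Z)-\gamma)}\,2^{-\ell}\le2\cdot2^{-n\gamma}.$$
Similarly, the probability that some $i\ne i_j$ has $(\mathbf w_{j+1}(i),\mathbf T_{j+1})$ typical and $g'_j(i)=g'_j(i_j)$ is at most
$$K\,2^{-n(I(W\wedge T)-\gamma)}/J_0\le2\cdot2^{-n\gamma}.$$

Suppose that $G$ occurs and none of these $2b$ events does. If $\hat i_{j-1}=i_{j-1}$, then $i_j$ is the only index passing (E1)–(E3), so $\hat i_j=i_j$. It is then also the only index passing the decoder's tests. By induction, $\hat i_j=\tilde i_j=i_j$ for all $j\le b$. In each of the first $b$ blocks, the output is thus jointly typical with the source.

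Averaged over the codebooks, the distortion is consequently at most
$$(1+\alpha)D_c(R,P)+d_{\max}\Big(\frac1{b+1}+5\gamma\Big)+o(1).$$
The rate is at most $R+4\gamma+1/n$. Choose $\alpha$ small, then $b$ large, then $n$ large, and fix codebooks that do at least as well as the average. ∎

**Training and selection.** For a $k$-FS or $k$-IRS, the training sampler cycles through the sets in $\mathcal S$. Let $\hat\lambda_N$ be the list of empirical marginals after $N$ instants.

For a $k$-MRS or $k$-RS, redefine $\lambda(P)=P$, so that atoms are singletons. Here we use a form of the signalling device of [1]. Fix distinct $A',A''\in\mathcal A_k$ and cycle through the letters $a\in\mathcal X$. On the turn of $a$, choose $A'$ if $X_t=a$ and $A''$ otherwise. Let $\hat\lambda_N(a)$ be the relative frequency of $A'$ on those turns.

In every case $\hat\lambda_N\to\lambda(P)$ almost surely. By Chebyshev's inequality, the convergence in probability is uniform in $P$.

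Fix $R$ and $\epsilon$. For a $k$-RS, let $\mathcal C$ be the set of all codes with a deterministic sampler and rate at most $R+\epsilon$. For the other samplers, fix also an admissible $\pi$, and keep only the codes that use the periodic sampler of Lemma 6 and have length divisible by $L$. In both cases $\mathcal C$ is countable.

Take $C_1,\dots,C_r\in\mathcal C$, of lengths $n_1,\dots,n_r$, and a function $\kappa\in\{1,\dots,r\}$ of $N$ training outputs. Form an $n$-length code $C$ as follows. Train for $N$ instants, then apply $C_\kappa$ to as many consecutive segments as fit. Send $\kappa$ together with the resulting messages, and output a fixed letter at all remaining instants.

A $k$-RS can compute $\kappa$ from its past. The other samplers simply run the periodic sequence after training, whatever the value of $\kappa$, and so remain in their class. The rate of $C$ is at most $R+\epsilon+\frac1n\log r$. Under each $P$ the later source symbols are independent of $\kappa$, so
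$$e_C(P)\le\mathbb E_P\big[e_{C_\kappa}(P)\big]+d_{\max}\,\frac{N+\max_in_i}{n}.\tag{11}$$

**Lemma 8.** *Let $\mathcal K\subseteq\mathcal P$ be compact and let $\psi:\mathcal K\to[0,\infty)$ be lower semicontinuous. Suppose that for each atom of $\mathcal K$, some code in $\mathcal C$ has distortion strictly below $\psi$ throughout that atom. Then for all large $n$ there is an $n$-length code $C$, with a sampler of the given class and rate at most $R+2\epsilon$, such that $e_C\le\psi+\epsilon$ on $\mathcal K$.*

*Proof.* For $C'\in\mathcal C$, the set $\{P\in\mathcal K:e_{C'}(P)\ge\psi(P)\}$ is compact. Let $O_{C'}$ be the complement of its image under $\lambda$, in the ambient Euclidean space. By hypothesis these open sets cover the compact set $\lambda(\mathcal K)$. Choose a finite subcover $O_{C_1},\dots,O_{C_r}$. Choose also $\beta>0$ such that every open ball of radius $2\beta$ centered in $\lambda(\mathcal K)$ lies in one member of this subcover.

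Let $\kappa$ be the least $i$ for which $O_{C_i}$ contains the open ball of radius $\beta$ about $\hat\lambda_N$, or $1$ if there is none. Suppose that $P\in\mathcal K$ and $\|\hat\lambda_N-\lambda(P)\|<\beta$. Then such an $i$ exists and $\lambda(P)\in O_{C_\kappa}$, so $e_{C_\kappa}(P)<\psi(P)$. Hence
$$\mathbb E_P\big[e_{C_\kappa}(P)\big]\le\psi(P)+d_{\max}\Pr\nolimits_P\{\|\hat\lambda_N-\lambda(P)\|\ge\beta\}.$$
Choose $N$ so that the last term is at most $\epsilon/2$ for all $P$, and apply (11). ∎

**Theorem 1.** Suppose that $F(R,\pi)\le\Delta$. In the nonBayesian setting, let $\mathcal K$ be the closure of $\Theta$. For each atom $\Lambda$, apply Lemma 6 to a channel attaining $D_0(R,\pi,\Lambda)$. This gives a code in $\mathcal C$ with distortion below $\Delta+\epsilon$ on all of $\Lambda$. Lemma 8 with $\psi\equiv\Delta+\epsilon$ shows that $R$ is achievable.

In the Bayesian setting, let $\mu_\xi$ be a regular conditional distribution of $\theta$ given $\lambda(\theta)=\xi$, and let $\bar P_\xi$ be its mean. For almost every $\xi$, the measure $\mu_\xi$ is concentrated on $\{P:\lambda(P)=\xi\}$. Then also $\lambda(\bar P_\xi)=\xi$, since $\lambda$ is linear. Put $\bar e_C(\xi)=\int e_C\,d\mu_\xi$.

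Apply Lemma 6 to $\bar P_\xi$ and a channel $V$ attaining $D_m(R,\pi,\bar P_\xi)$, and integrate its conclusion against $\mu_\xi$. Since $\mathbb E_{P',\pi,V}\,d$ is linear in $P'$, we obtain
$$\inf_{C\in\mathcal C}\bar e_C(\xi)\le D_m(R,\pi,\bar P_\xi)+\epsilon\qquad\text{for almost every }\xi.$$
As $\mathcal C$ is countable, bounded convergence gives $C_1,\dots,C_r\in\mathcal C$ with
$$\mathbb E\min_{i\le r}\bar e_{C_i}(\lambda(\theta))\le\Delta+2\epsilon.$$
Let $\kappa^*$ be the least minimizing index. It is a Borel function of $\lambda(\theta)$, so $\mathbb E\,e_{C_{\kappa^*}}(\theta)\le\Delta+2\epsilon$.

Because $\hat\lambda_N\to\lambda(\theta)$ almost surely, $\kappa^*$ is almost surely a function of the infinite training sequence. Let $\kappa$ be its most probable value given the first $N$ training outputs. By the martingale convergence theorem, $\Pr\{\kappa\ne\kappa^*\}\to0$ as $N\to\infty$. Averaging (11) over $\theta$ gives $\mathbb E\,e_C(\theta)\le\Delta+3\epsilon$ for a suitable $N$ and all large $n$. Thus $R$ is achievable. ∎

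**Theorems 2, 3 and 4(a).** Apply Lemma 8 with $\mathcal K=\mathcal P$, and with $\psi=D_m(R,\pi,\cdot)+\epsilon$ for a $k$-MRS or $\psi=D_c(R,\cdot)+\epsilon$ for a $k$-RS. These functions are lower semicontinuous by Lemma 5. The atoms are singletons, so Lemmas 6 and 7 supply the required codes. Since $\epsilon$ is arbitrary, this proves Theorem 4(a).

Taking the expectation over $\theta$, or the supremum over $\Theta$, shows that $R$ is achievable whenever $F(R,\pi)\le\Delta$. ∎

### B. Converse proof

One counting argument serves both the $k$-RS and the $k$-MRS. The two weaker samplers are treated afterwards.

A deterministic causal sampler has the form $S_t=W_t(X_t)$, where the rule $W_t=w_t[X^{t-1}]$ is determined by the past. For an arbitrary pmf $Q$ on $\mathcal X\times\mathcal W\times\mathcal Y$, define $S$, $Z$ and $T$ from $(X,W)$ as before. With all information quantities computed under $Q$, put
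$$E_c(Q,R)=D(Q_X\|P)+I(X\wedge W)+\max\big\{0,\ I(X\wedge Y|Z,W)-I(W\wedge Z),\ I(X\wedge Y|T,W)-I(W\wedge T)-R\big\},$$
where $D(\cdot\|\cdot)$ is relative entropy. Define $E_m(Q,R)$ in the same way, but with the terms $I(W\wedge Z)$ and $I(W\wedge T)$ deleted.

**Lemma 9.** *For an $n$-length code of rate $R_n$ with a deterministic causal sampler, and for every joint type $Q$,*
$$\Pr\nolimits_P\{(X^n,W^n,Y^n)\text{ has type }Q\}\le2^{-nE_c(Q,R_n)}.$$
*If the rules do not depend on the past, the bound holds with $E_m$ in place of $E_c$.*

*Proof.* Let $\mathcal N$ be the set of sequences $x^n$ that produce the type $Q$. Each of them has probability $2^{-n(D(Q_X\|P)+H(X))}$.

Let $U$ stand for a constant, for $(Z,Y)$, or for $(T,Y)$. Let $\nu_U$ be the number of distinct sequences $u^n$ produced by members of $\mathcal N$. For a fixed $u^n$, consider the function
$$x^n\mapsto\prod_{t=1}^nQ_{X|WU}\big(x_t\,\big|\,w_t[x^{t-1}],u_t\big),$$
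with undefined conditional pmfs chosen arbitrarily. This is a pmf on $\mathcal X^n$, as is seen by summing over $x_n,x_{n-1},\dots,x_1$ in that order. Causality is used in this step.

This pmf equals $2^{-nH(X|W,U)}$ at every $x^n\in\mathcal N$ that produces $u^n$. Hence $|\mathcal N|\le\nu_U2^{nH(X|W,U)}$, and so
$$P^n(\mathcal N)\le\nu_U\,2^{-n(D(Q_X\|P)+I(X\wedge W)+I(X\wedge U|W))}.\tag{12}$$
We now use the standard bounds on the sizes of type classes [17, Chapter 2].

- If $U$ is constant, then $\nu_U\le1$ and $I(X\wedge U|W)=0$.
- If $U=(Z,Y)$, then $\nu_U\le2^{nH(Z)}$, because $z^n$ determines $y^n$. Also $I(X\wedge U|W)=H(Z|W)+I(X\wedge Y|Z,W)$.
- If $U=(T,Y)$, then $\nu_U\le2^{n(H(T)+R_n)}$, because the $T$-sequence and the message determine $y^n$. Also $I(X\wedge U|W)=H(T|W)+I(X\wedge Y|T,W)$.

Substitution in (12) gives the three terms of the maximum in $E_c$.

If $w^n$ is fixed, the $Z$- and $T$-sequences lie in conditional type classes given $w^n$. The bounds on $\nu_U$ then hold with $H(Z|W)$ and $H(T|W)$ in place of $H(Z)$ and $H(T)$. This gives $E_m$. ∎

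**Theorem 4(b).** For each $(t,x^t,s^{t-1})$, draw a value of $S_t$ in advance from the sampler's conditional pmf. Make these draws independent of one another and of the source. Reading from the resulting table reproduces the distribution of $(X^n,S^n)$. Given the table, the sampler is deterministic and causal. By averaging over tables, the first bound of Lemma 9 holds for every $k$-RS.

The function $E_c(\cdot,R)$ is nonnegative and lower semicontinuous. If it vanishes at $Q$, then $Q$ has the form (1), satisfies (5), and has objective at most $R$ in (6). In that case $\mathbb E_Q\,d\ge D_c(R,P)$. Hence, for some $\beta>0$, we have $E_c(\cdot,R)\ge2\beta$ on the compact set
$$\{Q:\ \mathbb E_Q\,d\le D_c(R,P)-\epsilon\}.$$
Once $R_n\le R+\beta$, each type in this set has probability at most $2^{-n\beta}$. There are only polynomially many types, so the first assertion follows.

For a $k$-MRS, draw instead one table entry for each $(t,x)$. The rules $W_1,\dots,W_n$ are then independent of one another and of the source, and their average distribution is $\pi_n$. Conditioning on them shows that Lemma 9 holds with $E_m$.

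Suppose that $E_m(Q,R)+\|Q_W-\pi\|_1=0$. Then $Q$ has the form (1) with the given $\pi$, and $I(X\wedge Y|Z,W)=0$. So $Q$ is generated by a sample channel, and $I(Z\wedge Y|T,W)\le R$ by (2). Thus $\mathbb E_Q\,d\ge D_m(R,\pi,P)$.

By compactness again, there is $\beta>0$ such that every $Q$ with $\mathbb E_Q\,d\le D_m(R,\pi,P)-\epsilon$ satisfies
$$E_m(Q,R)\ge2\beta\qquad\text{or}\qquad\|Q_W-\pi\|_1\ge2\beta.$$
Types of the first kind have exponentially small total probability, as before. So do types of the second kind, by Hoeffding's inequality and $\pi_n\to\pi$. ∎

**Theorems 3 and 2.** Let $R$ be achievable at level $\Delta$. There are then codes $C_n$ with $\limsup R_n\le R$ whose Bayesian or nonBayesian distortions have limit superior at most $\Delta$. For a $k$-MRS, pass to a subsequence along which $\pi_n$ converges to some $\pi$. This subsequence does not depend on the source pmf.

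Since $d\ge0$, Theorem 4(b) shows that for every $P$,
$$\liminf_n e_{C_n}(P)\ge D_c(R,P)\qquad\text{or}\qquad\liminf_n e_{C_n}(P)\ge D_m(R,\pi,P),$$
respectively. Take the supremum over $\Theta$ in the nonBayesian setting, and apply Fatou's lemma in the Bayesian setting. In both cases $F(R,\pi)\le\Delta$. ∎

**Theorem 1.** It suffices to treat the informed decoder. Consider an $n$-length $k$-FS or $k$-IRS code $C$ of rate $R_n$. Let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and put $(X,S,Z,Y)=(X_\tau,S_\tau,Z_\tau,Y_\tau)$. Let $\pi'_n$ be the pmf of $S$, regarded as a pmf on constant rules.

The distribution of $(Z^n,Y^n)$ depends on $P$ only through $\xi=\lambda(P)$. So the channel $V_\xi=P_{Y|Z}$ can be chosen to depend only on $\xi$. Moreover, $X$ is independent of $(S,\tau)$. Given $(Z^n,\tau)$ with $Z_\tau=(A,x_A)$, it has pmf $P(\cdot|x_A)$. Hence $X-Z-Y$ is a Markov chain, and
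$$e_C(P)=\mathbb E_{P,\pi'_n,V_\xi}\,d.$$
The $Z_t$ are independent and $I(Z\wedge\tau|S)=0$, so
$$R_n\ge\tfrac1nI(Z^n\wedge Y^n|S^n)\ge\tfrac1n\sum_{t=1}^nI(Z_t\wedge Y_t|S_t)=I(Z\wedge Y|S,\tau)\ge I(X_S\wedge Y|S).$$

In the nonBayesian setting, these two displays give $\max_{P\in\Lambda}e_C(P)\ge D_0(R_n,\pi'_n,\Lambda)$ for every atom $\Lambda$ of the closure of $\Theta$. By continuity, $e_C$ has the same supremum over $\Theta$ as over its closure. In the Bayesian setting, linearity in $P$ gives
$$\mathbb E[e_C(\theta)\mid\lambda(\theta)]=\mathbb E_{\bar\theta,\pi'_n,V_{\lambda(\theta)}}\,d\ge D_m(R_n,\pi'_n,\bar\theta).$$
In either setting, the distortion of the code is at least $F(R_n,\pi'_n)$, which is at least $F(\max\{R_n,R\},\pi'_n)$.

Apply this to a sequence of codes achieving $(R,\Delta)$, and pass to a subsequence with $\pi'_n\to\pi$. Lower semicontinuity yields $F(R,\pi)\le\Delta$. ∎

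## V. Discussion

The finiteness assumption of [1] can be dispensed with because the source pmf need not be identified exactly. The encoder only has to choose among finitely many codes, whose number depends on the tolerance $\epsilon$ but not on the blocklength. The decoder's knowledge of the sampling sets enters the formulas only through the variable $T$.

Memory changes the form of the answer. Without it, the reproduction must be generated from the samples, so that $I(X\wedge Y|Z,W)=0$. With it, this quantity can be as large as the information $I(W\wedge Z)$ that the rules carry to the encoder. The gain comes from remembering source symbols, which is consistent with [2, Proposition 7].

Our compactness arguments give no speed of convergence in Theorem 4(a), and we have not determined the best exponent in Theorem 4(b). The cost of training at finite blocklength is related to the estimation questions raised in [1, Section V], which we have not addressed.

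## Appendix

### A. Proof of Lemma 5

Each of $D_m$, $D_0(\cdot,\cdot,\Lambda)$ and $D_c$ has the form
$$\min\{a(p,v):\ v\in\mathcal V,\ (p,v)\in\mathcal G\}.$$
Here $p$ lists the arguments of the function, and $v$ is $V$ or $(\pi,V)$, ranging over a compact set $\mathcal V$. The function $a$ is the expected distortion, or its maximum over $\Lambda$, and is continuous. The set $\mathcal G$ is defined by the information constraints, and is closed because information quantities are continuous on finite alphabets. A constant $Y$ is always feasible, so the minimum exists and lies in $[0,d_{\max}]$.

If $p_j\to p$, then every limit point of minimizers for $p_j$ is feasible for $p$. This proves lower semicontinuity. The property passes to $F$ because it is preserved by suprema and, by Fatou's lemma, by expectations.

For each of the three pairs $(\rho,D)$, the inequality $\rho(\delta,\cdot)\le R$ is equivalent to $D(R,\cdot)\le\delta$. Fix $\pi$. A nonBayesian supremum is therefore at most $R$ exactly when $F(R,\pi)\le\Delta$.

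A Bayesian essential supremum is at most $R$ exactly when $\delta(\cdot)\ge D(R,\cdot)$ almost surely. Since $D(R,\cdot)$ is Borel, such a function $\delta(\cdot)$ with mean at most $\Delta$ exists exactly when $F(R,\pi)\le\Delta$.

Finally, the set $\{(R,\pi):F(R,\pi)\le\Delta\}$ is closed and $\pi$ ranges over a compact set. If this set is nonempty, it contains a pair with least $R$. Otherwise both expressions in the lemma are infinite. ∎

### B. Computations for Example 3

The symmetric channel on four letters with error probability $\Delta$ has capacity $2-h(\Delta)-\Delta\log3$. This bounds $R_P(\Delta)$ from above for every $P$. By Fano's inequality, equality holds for the uniform pmf. Theorem 3 and the Corollary now give the formula for $R_c$.

For the upper bound on $R_m$, use the rule of [2, Example 2], which samples the first source exactly when the two bits agree. Given $S$, there are two candidates for $X$, and the sample tells which one occurred. Reporting the wrong candidate with probability $\Delta$ gives $I(Z\wedge Y|S)\le1-h(\Delta)$ under every $P$.

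For the lower bound, let $P$ be uniform, and take any $\pi$ and any sample channel with error probability at most $\Delta$. Fix a rule $w$ and a set $s$. If both sample values can occur with $S=s$ under $w$, let $v_{w,s}$ be the total variation distance between the two corresponding output pmfs. Otherwise put $v_{w,s}=0$. Different sample values correspond to disjoint sets of source letters, so
$$\Pr\{Y=X,\ S=s\mid W=w\}\le\tfrac14(1+v_{w,s}).$$

Given $W=w$, each value of $Z$ that occurs has probability at least $\frac14$. Concavity of mutual information in the input pmf, followed by Fano's inequality for a uniform binary input, therefore gives
$$\Pr\{S=s\mid W=w\}\ I(Z\wedge Y\mid S=s,W=w)\ge\tfrac12\Big[1-h\Big(\frac{1-v_{w,s}}2\Big)\Big].$$

Put $\bar v=\frac12\sum_{w,s}\pi(w)v_{w,s}$. Summing the first inequality with weights $\pi(w)$ gives $(1-\bar v)/2\le\Delta\le\frac12$. Summing the second in the same way and applying Jensen's inequality gives
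$$I(Z\wedge Y|S,W)\ge1-h\Big(\frac{1-\bar v}2\Big)\ge1-h(\Delta).$$
By Theorem 2, $R_m(\Delta)=1-h(\Delta)$. ∎
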